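\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\Cas}{\mathsf C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
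\newcommand{\trdeg}{\operatorname{tr.deg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Components of characters]{Components of characters and Liouville
integrability on all symplectic leaves of a simple Poisson--Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class functions on a simple group $G$ are in involution for the standard
Poisson--Lie structure, but on most symplectic leaves they are too few to form an
integrable system. We prove that on every leaf they can be completed to a Liouville
integrable system by rational functions. This was known for Coxeter leaves and for
generic leaves of $SL_n$. We obtain the same result for the tori attached to arbitrary
double words in the loop group of $G$, and for their quantisations. The proof has parallels with the
method of bi-homogeneous and highest components of Panyushev and Yakimova.
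\end{abstract}
\maketitle

\section{Introduction}

\noindent
We work over $\C$, and $G$ is a simply connected simple algebraic group of rank $\ell$.
The {\it class functions}, i.e., the elements of $\C[G]^G$, are in involution for the
standard Poisson--Lie structure $\pi$ on $G$. The Hamiltonian systems that they define on
the symplectic leaves are called {\it characteristic\/}~\cite{Re}; the basic example is
the relativistic Toda lattice. Let us say that a family of functions on an irreducible
symplectic variety $S$ is {\it Liouville integrable}, if it lies in a
Poisson-commutative (=\,{\sf PC}) subfield of $\C(S)$ of transcendence degree
$\frac12\dim S$. Our aim is to show that the class functions are Liouville integrable on
{\bf every} leaf.

Let $B_\pm=TU_\pm$ be opposite Borel subgroups and $W$ the Weyl group. The group $G$ is
the disjoint union of the {\it double Bruhat cells\/} $G^{u,v}=B_+uB_+\cap B_-vB_-$ with
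$u,v\in W$. We use two facts about them.
\begin{itemize}
\item[\sf (i)] Each symplectic leaf is an irreducible locally closed subvariety of some
$G^{u,v}$, and $T$ permutes the leaves in $G^{u,v}$ transitively by left
translations~\cite{HKKR,KZ}.
\item[\sf (ii)] For a double reduced word for $(u,v)$, the factorisation
map~\eqref{eq:g} is an isomorphism of a torus onto a dense open subset of
$G^{u,v}$~\cite[Theorem\,1.2]{FZ}.
\end{itemize}
A generic leaf has dimension $\dim G-\ell$, whereas there are only $\ell$ independent
class functions. The problem is therefore to find further commuting integrals. The
following was known.

\textbullet\ \ On the leaves attached to Coxeter elements, the class functions
suffice (Hoffmann, Kellendonk, Kutz, and Reshetikhin~\cite{HKKR}).

\textbullet\ \ The generic leaves of $SL_n$ were treated by Li~\cite{Li}. The linear
prototypes of this result are the theorems on generic Toda orbits in~\cite{DLNT,GS}.

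\textbullet\ \ Reshetikhin~\cite{Re} proved {\it degenerate\/} integrability on all
leaves. This provides many integrals, but they do not commute with each other.

\textbullet\ \ For loop groups, integrable systems formed by spectral invariants were
constructed in type {\sf A}~\cite{GK,FM}, on affine Coxeter cells~\cite{W}, and in
further examples~\cite{KM}. Their elliptic and rational relatives appear
in~\cite{HM,EP}.

\noindent
To our knowledge, Liouville integrability has remained open for general leaves of $SL_n$
and, in other types, even for generic leaves.

Our approach has parallels with the work of Panyushev and Yakimova~\cite{PY21,PY}. Given a
decomposition of a reductive Lie algebra into two subalgebras, they rescale one summand
by a parameter and expand the basic invariants. All the components commute, the extreme
ones are the Adler--Kostant--Symes Hamiltonians, and transcendence degrees are controlled
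by passing to highest components, see~\cite[Lemma\,2.5, Prop.\,3.1, Sect.\,7.1]{PY}.
In a group there is no summand to rescale. Instead, we multiply by root subgroups
that depend on a loop parameter $z$ and expand the fundamental characters in $z$.
Highest components then serve twice: to prove that the coefficients are independent,
and to remove the added factors without losing integrability. The results are as follows.

{\bf 1}) \ The class functions are Liouville integrable on every symplectic leaf of
$(G,\pi)$ (Theorem~\ref{thm:main}). On real leaves of the split form of $G$, the
integrals can be taken real.

{\bf 2}) \ More generally, each double word in the affine Dynkin diagram of $G$, reduced
or not, defines a Poisson torus with commuting spectral invariants. They are Liouville
integrable on every leaf of this torus (Theorem~\ref{thm:words}).

{\bf 3}) \ For the words attached to dominant translations, the spectral invariants
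alone are sufficient (Theorem~\ref{thm:transl}).

{\bf 4}) \ For every double word, the quantum transfer matrices also extend to a
commutative family of the expected size (Theorem~\ref{thm:q}).

The additional integrals are rational functions, as they are in~\cite{DLNT,GS,Li}. We do
not claim that they are regular on the whole leaf, and we give no closed formula for them.

{\bf Some notation}. \\
{\bf --} \ $\g=\ut_-\oplus\te\oplus\ut_+$ is the Lie algebra of $G$, and $\mathfrak X$ is the
character lattice of $T$; \\
{\bf --} \ $(\ ,\,)$ is the invariant form such that $(\alpha,\alpha)=2$ for the short
roots; it identifies $\te^*$ with $\te$; \\
{\bf --} \ $\alpha_1,\dots,\alpha_\ell$ are the simple roots and $\alpha_0$ is the lowest
root; \\
{\bf --} \ $\varpi_i$ is the $i$-th fundamental weight, $\chi_i$ is the corresponding
character, and $\rho=\sum_i\varpi_i$.

\section{Preliminaries on Poisson tori and initial monomials}
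\label{sect:prelim}

\noindent
Let $\Omega$ be an integral skew-symmetric form on $\Lambda=\Z^n$. Write $\ind\Omega$ for
the rank of $\ker\Omega$. The maximal isotropic subspaces of $\Lambda_\Q$ have dimension
\[
   \bb(\Omega)=\tfrac12(n+\ind\Omega).
\]
Fix a transcendental $q\in\C$. We attach to $\Omega$ two algebras of Laurent polynomials
in $y_1,\dots,y_n$. The {\it Poisson torus\/} and the {\it quantum torus\/} are defined by
\[
   \{y^a,y^b\}=\Omega(a,b)\,y^{a+b} \qquad\text{and}\qquad
   y^by^a=q^{\Omega(a,b)}\,y^ay^b \qquad (a,b\in\Lambda),
\]
respectively. In Sections~\ref{subs:in} and~\ref{subs:del}, $\cT$ is either of them and
$\cK$ is its field, or skew field, of fractions. In the Poisson case, `commutative' means
`Poisson-commutative'. All subfields contain $\C$.

\subsection{Initial exponents}\label{subs:in}
Expand the elements of $\cK$ as iterated Laurent series, first in $y_1$, then in $y_2$,
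and so on. Each $f\ne0$ has a lexicographically smallest exponent $\nu(f)$, and
$\nu:\cK^\times\to\Lambda$ is a group homomorphism. Elements with distinct values of
$\nu$ are linearly independent. Hence commuting elements with linearly independent values
of $\nu$ are algebraically independent.

The coefficient of $y^{\nu(f)+\nu(f')}$ in $\{f,f'\}$ (resp. in $f'f-ff'$) is a nonzero
multiple of $\Omega(\nu(f),\nu(f'))$ (resp. of $q^{\Omega(\nu(f),\nu(f'))}-1$).
Therefore $\nu(L^\times)$ is an {\bf isotropic} subgroup for any commutative subfield
$L\subset\cK$.

\begin{df}
A commutative subfield $L\subset\cK$ is {\it good}, if $\nu(L^\times)$ spans a maximal
isotropic subspace of $\Lambda_\Q$.
\end{df}
A good field contains $\bb(\Omega)$ algebraically independent elements. The following
converse is the counterpart of~\cite[Lemma\,2.5]{PY}.

\begin{lm}\label{lm:good}
Suppose that a commutative subalgebra of $\cT$ contains $b=\bb(\Omega)$ algebraically
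independent elements. Then its fraction field $L$ is good, for any ordering of the
variables.
\end{lm}
\begin{proof}
The polynomials of degree $\le N$ in these elements form a space of dimension
$\binom{N+b}{b}$. By Gaussian elimination, $\nu$ takes $\binom{N+b}{b}$ distinct values on
it. These values lie in a ball of radius $O(N)$ in the span $M$ of $\nu(L^\times)$, and
such a ball contains $O(N^{\dim M})$ lattice points. Hence $\dim M\ge b$.
\end{proof}

\subsection{Deleting a variable}\label{subs:del}
Let $\Omega'$ be the restriction of $\Omega$ to $\Lambda'=\{a\in\Lambda\mid a_1=0\}$, and
let $\cK'\subset\cK$ be generated by $y_2,\dots,y_n$. Set $\cO=\cK\cap\cK'[[y_1]]$.
Taking the constant term gives a homomorphism $\cO\to\cK'$, $f\mapsto\bar f$. In the
Poisson case it respects the brackets, because $\{y_1,\cO\}\subset y_1\cO$. If $L$ is a
commutative subfield of $\cK$, then the image $\bar L$ of $L\cap\cO$ is a commutative
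subfield of $\cK'$.

\begin{thm}\label{thm:del}
If $L\subset\cK$ is good, then $\bar L$ and the monomials $y^c$ with $c\in\ker\Omega'$
generate a good subfield $L'\subset\cK'$.
\end{thm}
\begin{proof}
The added monomials are central in $\cK'$, so $L'$ is commutative. Let $M$ be the span of
$\nu(L^\times)$, and let $R$ and $R'$ be the kernels of $\Omega$ in $\Lambda_\Q$ and of
$\Omega'$ in $\Lambda'_\Q$. If $f\in L^\times$ and $\nu(f)\in\Lambda'$, then $f\in\cO$ and
$\nu(\bar f)=\nu(f)$. Since $\nu(L^\times)$ is a group, the span of $\nu(L'^\times)$
contains
\[
    M'=(M\cap\Lambda'_\Q)+R' .
\]
It suffices to check that $\dim M'\ge\bb(\Omega')$. Note that
$\dim(M\cap\Lambda'_\Q)\ge\bb(\Omega)-1$.

\textbullet\ \ If $R\not\subset\Lambda'_\Q$, then $\Lambda_\Q=\Lambda'_\Q+R$ and
$R'=R\cap\Lambda'_\Q$. Hence $\bb(\Omega')=\bb(\Omega)-1$, and we are done.

\textbullet\ \ If $R\subset\Lambda'_\Q$, then $\Lambda'_\Q=c^\perp$ for some $c\notin R$.
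Here $R'=R\oplus\Q c$ and $\bb(\Omega')=\bb(\Omega)$. If $c\in M$, then
$M\subset c^\perp$ and $M'\supset M$. If $c\notin M$, then
$M'\supset(M\cap\Lambda'_\Q)\oplus\Q c$. In both cases $\dim M'\ge\bb(\Omega)$.
\end{proof}

Central monomials have to be added after {\bf each} deletion. For a sublattice $\Lambda'$
of codimension two, the subspace $M'$ need not be maximal isotropic.

\subsection{Passing to a leaf}
Let $\T$ be the spectrum of the Poisson torus. The next statement is a form of Ziglin's
lemma~\cite{Zi}.

\begin{prop}\label{prop:leaf}
Let $L\subset\C(\T)$ be a {\sf PC} subfield with $\trdeg L\ge\bb(\Omega)$. Then
$L\cap\C[\T]$ is Liouville integrable on every symplectic leaf of\/ $\T$.
\end{prop}
\begin{proof}
Since $\ker\Omega$ is a direct summand of $\Lambda$, we may choose the variables so that
it corresponds to $y_1,\dots,y_r$, where $r=\ind\Omega$. The leaves are the subvarieties
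$S=\{y_1=c_1,\dots,y_r=c_r\}$.

Suppose that $r>0$. Let $\cO_D$ be the local ring of the Poisson divisor $D=\{y_1=c_1\}$
and $L_D\subset\C(D)$ the image of $L\cap\cO_D$. It is a {\sf PC} subfield containing the
restriction of $L\cap\C[\T]$. If the images of $f_1,\dots,f_s\in\cO_D$ are algebraically
independent over $L_D$, then $f_1,\dots,f_s$ are algebraically independent over $L$.
Indeed, a relation over $L$ can be divided by a coefficient of the smallest order along
$D$ and then restricted to $D$. Consequently,
$\dim D-\trdeg L_D\le\dim\T-\trdeg L$, i.e., $\trdeg L_D\ge\trdeg L-1$.

After $r$ such steps, we obtain a {\sf PC} subfield of $\C(S)$ of transcendence degree at
least $\bb(\Omega)-r=\frac12\dim S$. This is also the upper bound for {\sf PC} subfields
of $\C(S)$.
\end{proof}

\section{Poisson-commutative subalgebras related to double words}
\label{sect:words}

\noindent
The material of this section is essentially known, cf.~\cite{HKKR,KZ,W,FM}. We include the
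proofs, since we need words that are neither reduced nor of finite type.

For $0\le j\le\ell$, choose root vectors $e_j\in\g_{\alpha_j}$ and
$f_j\in\g_{-\alpha_j}$, defined over $\Q$, with $[e_j,f_j]=\alpha_j^\vee$. A {\it double
word\/} is a sequence $\bi=(i_1,\dots,i_m)$ in the alphabet
$\{0,\dots,\ell,\bar0,\dots,\bar\ell\}$. It is of {\it finite type}, if $0$ and $\bar0$ do
not occur. Set
\[
  (\gamma_k,\ \epsilon_k,\ X_k(z))=\begin{cases}
  (\alpha_j,\ +1,\ z^{\delta_{j0}}e_j) & \text{if } i_k=j,\\
  (\alpha_j,\ -1,\ z^{-\delta_{j0}}f_j) & \text{if } i_k=\bar j .
  \end{cases}
\]
Thus, $X_k(z)$ has weight $\epsilon_k\gamma_k$. To a point $(h,t_1,\dots,t_m)$ of the torus
$\T_\bi=T\times(\C^\times)^m$ we attach the loop
\begin{equation}\label{eq:g}
   g_\bi(z)=h\,\exp(t_1X_1(z))\cdots\exp(t_mX_m(z))\in G(\C[z^{\pm1}]).
\end{equation}
Define a Poisson structure on $\T_\bi$ by
\begin{equation}\label{eq:br}
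  \{h^\mu,h^{\mu'}\}=0,\quad \{t_k,h^\mu\}=(\gamma_k,\mu)\,t_kh^\mu,\quad
  \{t_j,t_k\}=\epsilon_j(\gamma_j,\gamma_k)\,t_jt_k \quad (j<k),
\end{equation}
where $\mu,\mu'\in\mathfrak X$. Let $\Omega_\bi$ be the corresponding form on
$\mathfrak X\oplus\Z^m$.

Write the Casimir tensor of $\g$ as $\Cas=\Cas_++\Cas_0+\Cas_-$, where
$\Cas_\pm\in\ut_\pm\otimes\ut_\mp$ and $\Cas_0\in\te\otimes\te$. Set
\[
   r=\Cas_+-\Cas_-, \qquad r(z,w)=r-\frac{z+w}{z-w}\,\Cas .
\]
We trivialise the tangent bundle of $G$ by right translations. Then the standard Poisson
structure is $\pi(g)=\Ad(g)r-r$, and the differential of $F\in\C[G]$ at $g$ is an element
$d_gF\in\g^*$.

\begin{prop}\label{prop:r}
Write $g=g_\bi$. For $F,F'\in\C[G]$ and distinct $z,w\in\C^\times$, we have
\[
 \{F(g(z)),F'(g(w))\}=\bigl\langle d_{g(z)}F\otimes d_{g(w)}F',\
 (\Ad g(z)\otimes\Ad g(w)-1)\,r(z,w)\bigr\rangle .
\]
\end{prop}
\begin{proof}
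We first check that
\begin{equation}\label{eq:cobr}
  [X_k(z)\otimes1+1\otimes X_k(w),\,r(z,w)]=X_k(z)\otimes\gamma_k-\gamma_k\otimes X_k(w).
\end{equation}
For the letters of finite type, this is the formula for the standard cobracket of $\g$.
For the letters $0$ and $\bar0$, the invariance of $\Cas$ turns the left-hand side into
\[
  z[e_0\otimes1,r-\Cas]+w[1\otimes e_0,r+\Cas] \quad\text{and}\quad
  z^{-1}[f_0\otimes1,r+\Cas]+w^{-1}[1\otimes f_0,r-\Cas],
\]
respectively. Now $r\pm\Cas=\pm(2\Cas_\pm+\Cas_0)$ and $[e_0,\ut_-]=[f_0,\ut_+]=0$. Hence
only $\Cas_0$ contributes, and it yields the right-hand side of~\eqref{eq:cobr}.

A loop $p$ acts on $\g\otimes\g$ as $\Ad p(z)\otimes\Ad p(w)$. Set
$c(p)=p{\cdot}r(z,w)-r(z,w)$. Then $c(pp')=c(p)+p{\cdot}c(p')$ and $c(h)=0$ for $h\in T$.
The right-hand side of~\eqref{eq:cobr} is annihilated by $X_k$, so $c(\exp(tX_k))$ equals
$t$ times this tensor. Letting $p_k=h\exp(t_1X_1)\cdots\exp(t_{k-1}X_{k-1})$, we get
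\begin{equation}\label{eq:c}
   c(g)=\sum_{k=1}^m p_k{\cdot}\bigl(t_kX_k(z)\otimes\gamma_k-\gamma_k\otimes t_kX_k(w)\bigr).
\end{equation}
Consider the vector fields $\theta_k=t_k\,\partial/\partial t_k$ and
$\eta_k=\partial_{\gamma_k}-\sum_{j<k}\epsilon_j(\gamma_j,\gamma_k)\theta_j$ on $\T_\bi$,
where $\partial_\gamma h^\mu=(\gamma,\mu)h^\mu$. The differential of $g(z):\T_\bi\to G$
takes $\theta_k$ to $\Ad p_k(z)(t_kX_k(z))$. It takes $\eta_k$ to $\Ad p_k(z)\gamma_k$, as
one sees by inserting $\exp(s\gamma_k)$ before the $k$-th exponential in~\eqref{eq:g} and
moving it to the left. The Poisson tensor of~\eqref{eq:br} is
$\sum_k(\theta_k\otimes\eta_k-\eta_k\otimes\theta_k)$. Thus, the assertion follows
from~\eqref{eq:c}.
\end{proof}

Let $\cZ_\bi\subset\C[\T_\bi]$ be the algebra generated by the {\it spectral invariants}
$H_{i,k}$, where
\[
    \chi_i(g_\bi(z))=\sum\nolimits_{k\in\Z}H_{i,k}\,z^k \qquad (1\le i\le\ell).
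\]
They play the role of the bi-homogeneous components in~\cite{PY}. Each $H_{i,k}$ is a
polynomial in $t_1,\dots,t_m$.

\begin{cl}\label{cl:PC}
The algebra $\cZ_\bi$ is Poisson-commutative. If\/ $\bi$ is of finite type, then
$g_\bi:\T_\bi\to(G,\pi)$ is a Poisson map and $\cZ_\bi$ is the pull-back of\/ $\C[G]^G$.
\end{cl}
\begin{proof}
If $F$ is a class function, then $d_gF$ is fixed by $g$. Hence the bracket in
Proposition~\ref{prop:r} vanishes for $F,F'\in\C[G]^G$. If $\bi$ is of finite type, then
$g_\bi$ does not depend on $z$, and the term with $\Cas$ drops out. Finally,
$\C[G]^G=\C[\chi_1,\dots,\chi_\ell]$.
\end{proof}

\begin{lm}\label{lm:ind}
For any double word of length $m$, we have $\ind\Omega_\bi\le\ell$. Hence
$\bb(\Omega_\bi)\le\ell+m/2$.
\end{lm}
\begin{proof}
Let $(\mu,a)\in\ker\Omega_\bi$. Pairing it with $\mathfrak X$ gives
$\sum_ja_j\gamma_j=0$. Pairing it with the exponent of $t_k$ gives
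\[
  (\gamma_k,\mu)=\sum_{j<k}\epsilon_ja_j(\gamma_j,\gamma_k)-\epsilon_k\sum_{j>k}a_j(\gamma_j,\gamma_k)
  =\sum_{j<k}(\epsilon_j+\epsilon_k)a_j(\gamma_j,\gamma_k)+\epsilon_ka_k(\gamma_k,\gamma_k).
\]
Thus, $\mu$ determines $a_1,\dots,a_m$ recursively.
\end{proof}

\section{Translations and highest components of characters}
\label{sect:transl}

\noindent
Set $\widehat G=G(\C[z^{\pm1}])$ and consider its Iwahori subgroups
\[
  I_+=\{g\in G(\C[z])\mid g(0)\in B_+\},\qquad I_-=\{g\in G(\C[z^{-1}])\mid g(\infty)\in B_-\}.
\]
The affine Weyl group $\widehat W$ is generated by $s_0,\dots,s_\ell$, and
$\widehat G=\bigsqcup_{w\in\widehat W}I_\pm wI_\pm$ for either sign. The Bruhat
decompositions of $G(\C((z^{\pm1})))$ with respect to the completions of $I_\pm$ are indexed
by the same group. Therefore, the double coset of $g\in\widehat G$ can be found using
formal expansions at $0$ or $\infty$.

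A {\it double reduced word\/} for $(u,v)\in\widehat W\times\widehat W$ is a shuffle of a
reduced word for $u$, written in barred letters, and a reduced word for $v$, written in
unbarred letters. We need the following extension of fact {\sf (ii)} in the Introduction.

\begin{thm}[{Williams~\cite[Sect.\,4]{W}}]\label{thm:W}
The set $\widehat G^{u,v}=I_+uI_+\cap I_-vI_-$ is an irreducible finite-dimensional
subvariety of\/ $\widehat G$. If\/ $\bi$ is a double reduced word for $(u,v)$, then $g_\bi$
maps $\T_\bi$ onto a dense subset of\/ $\widehat G^{u,v}$.
\end{thm}
In~\cite{W}, this is stated for Kac--Moody groups. Our version results from discarding the
loop rotation and the centre, both of which lie in the Cartan subgroup.

Fix dominant cocharacters $\lambda,\lambda'$ of $T$, and set
$n_i=\langle\varpi_i,\lambda\rangle$, $n'_i=\langle\varpi_i,\lambda'\rangle$. The loops
$z^{-\lambda}$ and $z^{\lambda'}$ represent translations in $\widehat W$ of lengths
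$2\langle\rho,\lambda\rangle$ and $2\langle\rho,\lambda'\rangle$. Let
$\Delta_i(g)=\langle v_i^*,gv_i\rangle$ be the $i$-th {\it principal minor}. Here $v_i$ is a
highest weight vector of the $i$-th fundamental module and $v_i^*$ is the dual weight
vector. One has $\Delta_i(u_-hu_+)=h^{\varpi_i}$ for $u_\pm\in U_\pm$ and $h\in T$.

\begin{lm}\label{lm:pf}
Let $U$ be a unipotent group and $p\in\{0,\infty\}$. Let $U^p\subset U(\C(z))$ consist of
the elements that are regular at both $0$ and $\infty$ and equal $1$ at $p$. Then
\[
    U(\C(z))=U^p\cdot U(\C[z^{\pm1}])=U(\C[z^{\pm1}])\cdot U^p .
\]
\end{lm}
\begin{proof}
For the additive group, this is the decomposition into partial fractions. In general, take
a one-dimensional central subgroup $Z\subset U$ and argue by induction on $\dim U$. The
map $U\to U/Z$ has a polynomial section preserving $1$. Hence any $u\in U(\C(z))$ equals
$u'u''c$ with $u'\in U^p$, $u''\in U(\C[z^{\pm1}])$, and $c\in Z(\C(z))$. It remains to
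decompose the central element $c$. The second equality follows by taking inverses.
\end{proof}

\begin{prop}\label{prop:onto}
For $1\le i\le\ell$, let $A_i=\sum_{k=-n_i}^{n'_i}a_{i,k}z^k$ be Laurent polynomials with
$a_{i,-n_i}\ne0$ and $a_{i,n'_i}\ne0$. Then there is
$g\in\widehat G^{z^{-\lambda},z^{\lambda'}}$ such that $\Delta_i(g)=A_i$ for all $i$.
\end{prop}
\begin{proof}
Let $\varphi_j:SL_2\to G$ correspond to $\alpha_j$. Set
\[
   g_0=\varphi_1\!\begin{pmatrix}A_1&1\\-1&0\end{pmatrix}\cdots\,
       \varphi_\ell\!\begin{pmatrix}A_\ell&1\\-1&0\end{pmatrix}\in\widehat G .
\]
If $j\ne i$, then $\varphi_j(SL_2)$ fixes $v_i$ and $v_i^*$. Hence $\Delta_i(g_0)=A_i$. As
all these minors are nonzero, $g_0$ has a Gauss decomposition over $\C(z)$:
\[
    g_0=u_-\,a\,u_+,\qquad u_\pm\in U_\pm(\C(z)),\quad a=\prod\nolimits_i\alpha_i^\vee(A_i).
\]
By Lemma~\ref{lm:pf}, there are $w_\pm\in U_\pm(\C[z^{\pm1}])$ such that
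$\tilde u_-=w_-u_-\in U_-^0$ and $\tilde u_+=u_+w_+\in U_+^\infty$. Then
$g=w_-g_0w_+=\tilde u_-a\tilde u_+$ lies in $\widehat G$ and has the same principal minors
as $g_0$.

Both $\tilde u_\pm$ are regular at $0$ with values in $B_+$, and
$a\in z^{-\lambda}T(\C[[z]])$. Hence $g\in I_+z^{-\lambda}I_+$. Both $\tilde u_\pm$ are
regular at $\infty$ with values in $B_-$, and $a\in z^{\lambda'}T(\C[[z^{-1}]])$. Hence
$g\in I_-z^{\lambda'}I_-$.
\end{proof}

The element $g_0$ is a point of Steinberg's cross-section~\cite{St}. A similar
normalisation of Gauss factors is used for slices in the affine Grassmannian~\cite{BFN}.

\begin{thm}\label{thm:transl}
Let $\bi$ be a double reduced word for $(z^{-\lambda},z^{\lambda'})$. Then the functions
$H_{i,k}$ with $1\le i\le\ell$ and $-n_i\le k\le n'_i$ are algebraically independent, and
there are exactly $\bb(\Omega_\bi)$ of them.
\end{thm}
\begin{proof}
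Write $\Delta_i(g_\bi(z))=\sum_kD_{i,k}z^k$. Consider a polynomial relation between the
$D_{i,k}$ with $-n_i\le k\le n'_i$. By Theorem~\ref{thm:W}, it holds on the whole of
$\widehat G^{z^{-\lambda},z^{\lambda'}}$. By Proposition~\ref{prop:onto}, it is trivial.

Grade $\C[\T_\bi]$ by $\deg t_k=0$ and $\deg h^\mu=\langle\mu,2\rho^\vee\rangle$, where
$2\rho^\vee$ is the sum of positive coroots. A weight space of weight $\mu$ contributes to
$\chi_i(g_\bi(z))$ a term of degree $\langle\mu,2\rho^\vee\rangle$. The highest weight
contributes $\Delta_i(g_\bi(z))$. Hence $D_{i,k}$ is the highest component of $H_{i,k}$
for $-n_i\le k\le n'_i$. Since the highest components are algebraically independent, so are
these $H_{i,k}$.

The length of $\bi$ is $m=2\langle\rho,\lambda+\lambda'\rangle$. By Lemma~\ref{lm:ind}, the
number of our functions is
\[
   \sum\nolimits_i(n_i+n'_i+1)=\ell+m/2\ge\bb(\Omega_\bi).
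\]
The opposite inequality holds, because they are independent and in involution.
\end{proof}

In the language of~\cite{PY}, the $H_{i,k}$ behave as a good generating system. Their
highest components depend only on the toral part of the Gauss decomposition.

\section{Integrability on all symplectic leaves}
\label{sect:main}

\begin{lm}\label{lm:sub}
Every double word $\bj$ is a subword of a double reduced word for
$(z^{-\lambda},z^{\lambda})$ with some dominant $\lambda$.
\end{lm}
\begin{proof}
Take a dominant cocharacter $\lambda_0\ne0$ and a double reduced word $\mathbf a$ for
$(z^{-\lambda_0},z^{\lambda_0})$. The translations $z^{\pm\lambda_0}$ have infinite order,
while any proper subset of $\{s_0,\dots,s_\ell\}$ generates a finite group. Hence
$\mathbf a$ contains every letter, barred and unbarred. Let $N$ be the length of $\bj$.
The length of $z^{\pm N\lambda_0}$ is $N$ times that of $z^{\pm\lambda_0}$. Therefore the
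concatenation $\mathbf a^N$ is a double reduced word for $(z^{-N\lambda_0},z^{N\lambda_0})$.
We obtain $\bj$ by choosing one letter in each copy of $\mathbf a$.
\end{proof}

\begin{thm}\label{thm:words}
For any double word $\bj$, the algebra $\cZ_\bj$ lies in a {\sf PC} subfield of\/
$\C(\T_\bj)$ of transcendence degree $\bb(\Omega_\bj)$. Moreover, $\cZ_\bj$ is Liouville
integrable on every symplectic leaf of\/ $\T_\bj$.
\end{thm}
\begin{proof}
Choose $\bi\supset\bj$ as in Lemma~\ref{lm:sub}. Order the variables on $\T_\bi$ so that
the $t_k$ corresponding to the letters outside $\bj$ come first. By
Corollary~\ref{cl:PC}, Theorem~\ref{thm:transl}, and Lemma~\ref{lm:good}, the fraction
field of $\cZ_\bi$ is good.

Delete these variables one at a time. By~\eqref{eq:br}, the restricted form at each step is
the form of the shorter word. By~\eqref{eq:g}, each $H_{i,k}$ is a polynomial in the deleted
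variable, and its constant term is the function $H_{i,k}$ of the shorter word. Thus,
Theorem~\ref{thm:del} provides a good subfield containing the spectral invariants at each
step. In the end, we get a good subfield of $\C(\T_\bj)$ containing $\cZ_\bj$. The second
assertion follows from Proposition~\ref{prop:leaf}.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be any symplectic leaf of\/ $(G,\pi)$. Then the restrictions to $S$ of all class
functions lie in a Poisson-commutative subfield of\/ $\C(S)$ of transcendence degree
$\frac12\dim S$.
\end{thm}
\begin{proof}
Let $S\subset G^{u,v}$, and let $\bj$ be a double reduced word for $(u,v)$. It is of finite
type. By fact {\sf (ii)} in the Introduction and Corollary~\ref{cl:PC}, the map $g_\bj$
identifies $\T_\bj$ with an open Poisson subvariety of $G^{u,v}$. This subvariety is stable
under left translations by $T$, so it meets $S$ by fact {\sf (i)}. The intersection is
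Zariski open in the irreducible variety $S$. Hence it is dense in $S$ and connected, and it
is a symplectic leaf of $\T_\bj$. Since $\cZ_\bj$ is the pull-back of $\C[G]^G$,
Theorem~\ref{thm:words} applies.
\end{proof}

\begin{rmk}
1) The maps $g_\bj$ and the functions $H_{i,k}$ are defined over $\Q$. If $S$ contains a
point of the split real form of $G$, then the constants $c_i$ in
Proposition~\ref{prop:leaf} are real. In this case, every step of the construction commutes
with complex conjugation, and the resulting field is generated by real functions.

2) The polar divisor of a rational integral of a regular vector field is preserved by the
flow. Hence the dense open subset of $S$ on which our integrals are regular and independent
is stable under all characteristic flows.
\end{rmk}

\begin{ex}
Here is how new integrals arise. Let $G=SL_3$, and append the letter $0$ to a word for the
open cell. Then $g$ is replaced with $g(1+tzE_{31})$, whose fundamental characters are
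\[
    \tr g+tz\,g_{13} \qquad\text{and}\qquad \tr g^{-1}-tz\,(g^{-1})_{13}.
\]
The coefficients of $z$ vanish at $t=0$, but their ratio survives. Thus,
$(g^{-1})_{13}/g_{13}$ commutes with the class functions. This is an integral of the kind
used in~\cite{DLNT,Li}.
\end{ex}

\section{Applications and complements}

\subsection{The quantum systems}
Let $\cT^q_\bi$ be the quantum torus of $\Omega_\bi$. In it,
\begin{equation}\label{eq:q}
   h^\mu t_k=q^{(\gamma_k,\mu)}t_kh^\mu,\qquad
   t_kt_j=q^{\epsilon_j(\gamma_j,\gamma_k)}t_jt_k\quad(j<k).
\end{equation}
Let $U_q$ be the quantum loop algebra of $\g$, with Chevalley generators
$E_j,F_j,K_j^{\pm1}$ ($0\le j\le\ell$). The coproduct takes $E_j$ to
$E_j\otimes1+K_j\otimes E_j$ and $F_j$ to $F_j\otimes K_j^{-1}+1\otimes F_j$. By a module we
mean a finite-dimensional $U_q$-module $V=\bigoplus_{\mu\in\mathfrak X}V_\mu$ such that $K_j$
acts on $V_\mu$ by $q^{(\alpha_j,\mu)}$. Let $V(z)$ be its twist by $E_0\mapsto zE_0$,
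$F_0\mapsto z^{-1}F_0$. We use three known facts.
\begin{itemize}
\item[\sf (a)] The Grothendieck ring of these modules is commutative~\cite{FR}.
\item[\sf (b)] For $1\le i\le\ell$, there is a module $V^i$ whose weights are
$\le\varpi_i$, with $\dim V^i_{\varpi_i}=1$, and which has a weight basis in which the
matrices of all $E_j,F_j$ have entries in $\Q[q^{\pm1}]$~\cite[Sect.\,5]{Ka}.
\item[\sf (c)] The simple finite-dimensional $\g[z^{\pm1}]$-modules are tensor products of
evaluation modules at distinct points of $\C^\times$~\cite{CP}.
\end{itemize}
For a double word $\bi$, set $Y_k=E_jK_j^{-1}$ if $i_k=j$, and $Y_k=F_j$ if $i_k=\bar j$. In
both cases, write $K_{(k)}=K_j$. The coproduct of $Y_k$ is
$Y_k\otimes K_{(k)}^{-1}+1\otimes Y_k$. Let $\exp_k$ be the $p$-exponential
$\sum_nx^n/\prod_{s=1}^n\frac{1-p^s}{1-p}$ with $p=q^{\epsilon_k(\gamma_k,\gamma_k)}$. Let
$\mathbf h_V$ act on $V_\mu$ as $h^\mu$. Following the construction of group-like elements
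in~\cite{Be}, put
\[
   \mathbf g_V=\mathbf h_V\,\exp_1(t_1Y_1)\cdots\exp_m(t_mY_m)\in\cT^q_\bi\otimes\operatorname{End}V .
\]
Let $\cZ^q_\bi$ be the algebra generated by the coefficients in $z$ of all {\it transfer
matrices\/} $\tr\mathbf g_{V(z)}$.

\begin{lm}\label{lm:q}
The algebra $\cZ^q_\bi$ is commutative.
\end{lm}
\begin{proof}
For two modules $V$ and $V'$, set $P_k=t_kY_k\otimes K_{(k)}^{-1}$ and
$Q_k=t_k(1\otimes Y_k)$. Then $Q_kP_k=q^{\epsilon_k(\gamma_k,\gamma_k)}P_kQ_k$, whence
$\exp_k(P_k+Q_k)=\exp_k(P_k)\exp_k(Q_k)$. By~\eqref{eq:q}, $Q_j$ commutes with $P_k$ for
$j<k$, and $\mathbf h_{V'}P_k=t_k(Y_k\otimes1)\mathbf h_{V'}$. Therefore
\[
  \mathbf g_{V\otimes V'}=\mathbf h_V\mathbf h_{V'}\prod\nolimits_k\exp_k(P_k)
  \prod\nolimits_k\exp_k(Q_k)=\mathbf g_V\,\mathbf g_{V'} .
\]
The trace is additive in exact sequences. Hence $V\mapsto\tr\mathbf g_V$ is a homomorphism
from the Grothendieck ring, and {\sf (a)} applies.
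\end{proof}

\begin{thm}\label{thm:q}
For any double word $\bj$, the algebra $\cZ^q_\bj$ lies in a commutative subfield of the
skew field of fractions of $\cT^q_\bj$ that contains $\bb(\Omega_\bj)$ algebraically
independent elements.
\end{thm}
\begin{proof}
Choose $\bi\supset\bj$ as in Lemma~\ref{lm:sub}. Let $H^q_{i,k}\in\cT^q_\bi$ be the
coefficient of $z^k$ in $\tr\mathbf g_{V^i(z)}$. By {\sf (b)}, it is defined over $\Q(q)$
and has no pole at $q=1$.

At $q=1$, the module $V^i$ becomes a $\g[z^{\pm1}]$-module. Its composition factor
containing the weight $\varpi_i$ has highest weight $\varpi_i$. As $\varpi_i$ is not a sum
of two nonzero dominant weights, {\sf (c)} shows that this factor is an evaluation module
at a single point $c_i\ne0$. Hence the highest weight contributes $\Delta_i(g_\bi(c_iz))$
to the transfer matrix at $q=1$. For $|k|\le n_i$, the highest component of
$H^q_{i,k}|_{q=1}$ is therefore $c_i^kD_{i,k}$. By the proof of Theorem~\ref{thm:transl},
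these $\bb(\Omega_\bi)$ specialisations are algebraically independent.

A nontrivial relation between the corresponding $H^q_{i,k}$ would give one over $\Q(q)$.
After multiplication by a power of $q-1$, it would specialise to a nontrivial relation at
$q=1$. Thus, these $H^q_{i,k}$ are algebraically independent. By Lemmas~\ref{lm:q}
and~\ref{lm:good}, the fraction field of $\cZ^q_\bi$ is good. Setting $t_k=0$ in
$\mathbf g_V$ removes the $k$-th letter. Hence repeated application of
Theorem~\ref{thm:del} completes the proof, as in Theorem~\ref{thm:words}.
\end{proof}

If $\bj$ is of finite type, then $\tr\mathbf g_V$ depends only on the restriction of $V$ to
$U_q(\g)$. By {\sf (b)}, the restrictions of the $V^i$ generate the representation ring of
$U_q(\g)$. Thus, Theorem~\ref{thm:q} applies to the quantum analogues of all class
functions.

\subsection{Questions left open}
Our construction divides by functions over whose zeros we have no control.
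\begin{prob}
For which leaves $S\subset G$ can the integrals in Theorem~\ref{thm:main} be chosen regular
on $S$? Is there a formula for them in terms of generalised minors?
\end{prob}
The compact real form does not preserve the tori $\T_\bj$, so it is not covered by our
argument.
\begin{prob}
Prove the analogue of Theorem~\ref{thm:main}, with real integrals, for the symplectic leaves
of a compact simple group.
\end{prob}

\end{document}
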